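\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Three-dimensional wave and Dirac systems]{Inverse problem for three-dimensional dynamical wave and Dirac systems (characterization of data)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $u_{tt}-\Delta u+Qu=f$ in $\R^3$, where $Q$ is a smooth Hermitian matrix potential supported in a ball. Its response function $r(t)$ describes the waves that are excited and observed outside the ball. We find necessary and sufficient conditions for a given $r$ to be a response function. They are regularity, unitarity of the scattering matrix, Levinson's formula, and causality: no signal passes between two exterior points with speed greater than one.

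The first three conditions are also met by nonlocal interactions. Thus the locality of the potential, which makes the problem overdetermined, is expressed by a condition on the support of the data. There is no smallness assumption, bound states are allowed, and nothing is assumed about solutions of auxiliary integral equations. By means of controllability, we deduce a characterization of the response functions of the three-dimensional Dirac system whose potential anticommutes with the Dirac matrices.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsubsection*{Motivation}
Belishev and Mikhailov \cite{BM} characterized the response functions of the one-dimensional Dirac system: the connecting operator built from such a function must be a positive definite isomorphism, and this suffices. Criteria of this kind go back to Gelfand, Levitan, Krein and Marchenko (see \cite{AM,BK} for matrix versions). They involve only smoothness, positivity or unitarity, and sometimes an integer such as the one in Levinson's formula.

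In three dimensions the data depend on five variables and the potential on three. Positivity cannot suffice, since self-adjoint nonlocal interactions have it too. The characterization problem asks which property of the data expresses the locality of the potential.

The answers known to us impose conditions on objects that are obtained from the data by solving further equations. Faddeev \cite{F} requires that a family of integral equations be solvable and that the solutions continue analytically. Nachman and Ablowitz \cite{NA}, Beals and Coifman \cite{BC}, and Henkin and Novikov \cite{HN} use an extension of the data to complex momenta that obeys a nonlinear $\bar\partial$-equation; see also \cite{W}. Newton \cite{Ne} requires that the output of his Marchenko equation be independent of a direction (the ``miracle''). In the time domain, Belishev and Vakulenko \cite{BV} give a list of conditions on the operators constructed by the boundary control method.

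We show that the property in question is the finiteness of the domain of influence, which can be read directly from the data.

\subsubsection*{Content and results}
{\bf Forward problem.} Let $\Omega\subset\R^3$ be a ball and $\cO$ its exterior. We deal with the wave system and the Dirac system
$$
u_{tt}-\Delta u+Qu=f,\qquad iu_t+(-i\alpha\cdot\nabla+V)u=0 .
$$
The matrices $Q$ and $V$ are smooth, Hermitian and supported in $\overline\Omega$. We assume $\alpha_jV+V\alpha_j=0$, which is the counterpart of the zero trace condition of \cite{BM}.
\smallskip

\noindent{\bf Dynamical system.} Sources and receivers are placed in $\cO$. The input--output map of the wave system is the convolution with an operator function $r(t)$, the {\it response function}. A linear formula converts $r$ into the scattering matrix $S(k)$.
\smallskip

\noindent{\bf Inverse problem.} Consider any self-adjoint $r(t)$ that is compatible with the free wave equation in $\cO$. Theorem \ref{T1} states that $r$ is the response function of a potential if and only if
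\begin{itemize}
\item[(R)] its Laplace transform is regular and obeys the usual high-frequency bounds;
\item[(U)] $S(k)$ is unitary;
\item[(L)] Levinson's formula holds;
\item[(C)] the kernel of $r(t)$ vanishes for $|x-y|>t$.
\end{itemize}
The precise conditions are in Section \ref{ssFour}. Theorem \ref{T2} is the corresponding result for the Dirac system.

\subsubsection*{Comments}
$\bullet$\quad The generalized amplitude $h$ used in the proof is Faddeev's \cite{F}. Novikov \cite{No1} and Nachman \cite{Na} obtained it from near-field data. The $\bar\partial$-equation is due to \cite{BC,NA,HN}, and its treatment by contraction at a large fixed energy follows Novikov \cite{No2}. The link between causality and analyticity of the near-forward amplitude is the classical idea of dispersion relations \cite{Kh}.
\smallskip

\noindent$\bullet$\quad The new step is Lemma \ref{Lkey}. It derives the solvability of Faddeev's equation, and the analyticity and boundedness of its solution, from the four conditions. Causality controls the equation near infinity, regularity controls it on the real axis, and the argument principle excludes singularities in between.
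\smallskip

\noindent$\bullet$\quad Unlike \cite{BM,BV}, we use the response for all $t>0$, so the result is not time-optimal. We do not know whether (L) follows from the other three conditions.

\section{Forward problem}

\subsection{Setup}
Let $\Omega=\{|x|<\rho\}$ and $\cO=\{|x|>\rho\}$. Functions take values in $\C^N$, $N\geqslant1$. A {\it potential} is a Hermitian matrix function of class $C^\infty(\R^3)$ supported in $\overline\Omega$. For a potential $Q$ put $L=-\Delta+Q$. The problem
$$
u_{tt}+Lu=f\quad\text{in }\R^3\times\R,\qquad u|_{t<0}=0,
$$
with $f|_{t<0}=0$, has the solution
$$
u^f(t)=\int_0^t L^{-1/2}\sin\big((t-s)L^{1/2}\big)f(s)\,ds ,
$$
which propagates with speed at most one.

Let $\alpha_1,\alpha_2,\alpha_3$ be Hermitian matrices with $\alpha_i\alpha_j+\alpha_j\alpha_i=2\delta_{ij}$, and let $D=-i\alpha\cdot\nabla$. A potential $V$ that anticommutes with all $\alpha_j$ is called a {\it Dirac potential}. For such $V$,
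\begin{equation}\label{square}
(D+V)^2=-\Delta+Q,\qquad Q=V^2-i\sum_j\alpha_j\partial_jV ,
\end{equation}
and $Q$ is a potential.

\begin{convention}
The product $p\cdot x$ is bilinear, and $\langle p\rangle=(1+|p|^2)^{1/2}$. By $B$ we denote a ball $\{|x|<\rho'\}$ with $\rho'>\rho$. For an operator $X$ in $L_2(B)$ and $p,p'\in\C^3$, we define the $N\times N$ matrix
$$
X[p,p']=\int_B e^{-ip\cdot x}\,(Xe_{p'})(x)\,dx,\qquad e_{p'}(x)=e^{ip'\cdot x}I .
$$
The Fourier transform is $\widehat Q(w)=\int e^{-iw\cdot x}Q(x)\,dx$, and $\Log$ is the principal branch of the logarithm.
\end{convention}

\subsection{Representation of solution}
Let $G(k)$ be the convolution with $e^{ik|x|}/4\pi|x|$. We use the following standard facts; see \cite[Chapter 3]{DZ}, where the proofs apply to Hermitian matrix potentials as well. In $L_2(B)$, $G(k)$ is an entire family of Hilbert--Schmidt operators, and
\begin{equation}\label{free}
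\|G(k)\|_{L_2(B)\to H^j(B)}\leqslant C\langle k\rangle^{j-1},\qquad j=0,1,\quad \Im k\geqslant0 .
\end{equation}
The operator $I+G(k)Q$ is invertible for real $k\ne0$. The function
$$
T(k)=Q\,(I+G(k)Q)^{-1}
$$
is meromorphic in $\C$, with principal parts of finite rank. For large $\Im k$,
\begin{equation}\label{resolvent}
\int_0^\infty e^{ikt}L^{-1/2}\sin(tL^{1/2})\,dt=(L-k^2)^{-1}=G(k)-G(k)T(k)G(k).
\end{equation}

\begin{lemma}\label{Lforward}
For $k\geqslant1$, real $p,p'$ of length $k$, and every $m$, one has
\begin{equation}\label{Treal}
|T(k)[p,p']|\leqslant C_m\langle p-p'\rangle^{-m},\qquad T(k)[p,p']=\widehat Q(p-p')+O(1/k).
\end{equation}
If $w\in\R^3$, $\gamma\perp w$ is a unit vector and $\tau=(\kappa^2+|w|^2/4)^{1/2}$, then
\begin{equation}\label{Timag}
\lim_{\kappa\to+\infty}T(i\kappa)\big[\tfrac w2+i\tau\gamma,\,-\tfrac w2+i\tau\gamma\big]=\widehat Q(w).
\end{equation}
\end{lemma}
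$\square$\quad The matrix $T(k)[p,p']$ is the Fourier transform, at $p-p'$, of the solution $v$ of $v+Qgv=Q$, where $g=e_{-p'}G(k)e_{p'}$. Since $g$ is a convolution, it commutes with derivatives. By \eqref{free}, $Qg$ has norm $O(1/k)$ on the functions in $H^m(\R^3)$ supported in $\overline\Omega$. This gives \eqref{Treal} for large $k$. For bounded $k$ it holds by continuity.

The operator $e^{\tau\gamma\cdot x}G(i\kappa)e^{-\tau\gamma\cdot x}$ has the kernel
$e^{\tau\gamma\cdot(x-y)-\kappa|x-y|}/4\pi|x-y|$. Since $\tau-\kappa\to0$, this kernel tends to zero in $L_2(B\times B)$ by dominated convergence. The Neumann series yields \eqref{Timag}. \quad$\blacksquare$

\section{Dynamical system}

\subsection{Attributes}

\subsubsection*{Response function}
For controls $f$ supported in $\cO$ one has $u^f|_\cO=r_Q*f$, where
$$
r_Q(t)=1_\cO\,L^{-1/2}\sin(tL^{1/2})\,1_\cO,\qquad t\geqslant0,
$$
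is the {\it response function}. We write $r_0$ in the case $Q=0$.

The candidates for the role of $r_Q$ are as follows. A strongly continuous family $r(t)$, $t\geqslant0$, of bounded self-adjoint operators in $L_2(\cO)$ is {\it admissible} if $\|r(t)\|\leqslant Ce^{ct}$ with some $C,c>0$, and for every $f\in L_2(\cO)$ the function $(r(t)-r_0(t))f$, extended by zero to $t<0$, satisfies $u_{tt}=\Delta u$ in $\cO\times\R$ in the sense of distributions. Every $r_Q$ is admissible. The next objects are defined for any admissible $r$.

\subsubsection*{Amplitude}
For $\Im k>c$ put
$$
\tilde r(k)=\int_0^\infty e^{ikt}\,(r(t)-r_0(t))\,dt .
$$
Then $\tilde r(k)^*=\tilde r(-\bar k)$. The kernel of $\tilde r(k)$ is annihilated by $\Delta+k^2$ in each variable, so it is real analytic in $\cO\times\cO$.

Choose a {\it cutoff}, that is, a real $\chi\in C_0^\infty(B)$ equal to one near $\overline\Omega$. The commutator $Z=[\Delta,\chi]=-Z^*$ has coefficients supported in $B\cap\cO$. Define an operator in $L_2(B)$ and the {\it amplitude} by
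$$
\cT(k)=Z\tilde r(k)Z,\qquad a(k;p,p')=\cT(k)[p,p'],\quad p\cdot p=p'\cdot p'=k^2 .
$$
Here $Ze_p=(\Delta+k^2)(\chi e_p)$. A change of $\chi$ adds to this function an element of $(\Delta+k^2)C_0^\infty(\cO)$, so $a$ does not depend on $\chi$. Also,
\begin{equation}\label{sym}
a(k;p,p')^*=a(-\bar k;\bar p',\bar p).
\end{equation}
From $-(\Delta+k^2)(1-\chi)\tilde r=Z\tilde r$ and the adjoint relation we get
\begin{equation}\label{back}
(1-\chi)\,\tilde r(k)\,(1-\chi)=-G(k)\cT(k)G(k).
\end{equation}
If $r=r_Q$, then \eqref{resolvent} and the identity $G(k)Ze_p=-\chi e_p$ give
\begin{equation}\label{aQ}
\cT=-ZG\,T\,GZ,\qquad a(k;p,p')=T(k)[p,p'] .
\end{equation}

\subsubsection*{Controllability}
Let a ball $\{|x-x_0|<\varepsilon\}$ lie in $\cO$, and let $t_0>0$. By Tataru's theorem \cite{T}, in its version for principally scalar systems \cite{EINT}, a solution of $v_{tt}+Lv=0$ that vanishes in this ball for $|t|<t_0$ has zero Cauchy data at $t=0$ in $\{|x-x_0|<t_0+\varepsilon\}$. The usual duality (cf.\ \cite[Section 2]{KOP}) shows that the waves
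\begin{equation}\label{waves}
L^{-1/2}\sin(tL^{1/2})f,\qquad 0<t<t_0,\quad f\in C_0^\infty(\{|x-x_0|<\varepsilon\}),
\end{equation}
span a dense subspace of $L_2(\{|x-x_0|<t_0+\varepsilon\})$. We need this only for the Dirac system.

\subsection{Four conditions}\label{ssFour}
Let $r$ be admissible.
\smallskip

\noindent{\bf (R) Regularity.} {\it For every $B$ and every cutoff, $\cT(k)$ continues meromorphically to a neighborhood of the half-plane $\Im k\geqslant0$, and it is bounded in this half-plane for large $|k|$. Its principal parts have finite rank, and it has no real poles except possibly $k=0$. For $k\geqslant 1$, real $p,p'$ of length $k$, and every $m$,}
\begin{equation}\label{decay}
|a(k;p,p')|\leqslant C_m\langle p-p'\rangle^{-m}.
\end{equation}

By \eqref{sym}, the same bound holds for $k\leqslant-1$. For real $k\neq0$ the {\it scattering matrix} acts in $L_2(\mathbb S^2)$ by
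$$
(S(k)\varphi)(\theta)=\varphi(\theta)-\frac{ik}{8\pi^2}\int_{\mathbb S^2}a(k;|k|\theta,|k|\omega)\,\varphi(\omega)\,d\omega .
$$
We have $S(k)^*=S(-k)$. The operator $S(k)-I$ is of trace class, and its operator norm is $O(1/|k|)$ by \eqref{decay} and Schur's test.
\smallskip

\noindent{\bf (U) Unitarity.} {\it The operator $S(k)$ is unitary for $k>0$.}
\smallskip

The operator $\Gamma_k=G(k)-G(-k)$ has the kernel $\frac{ik}{8\pi^2}\int_{\mathbb S^2}e^{ik\theta\cdot(x-y)}d\theta$. Hence
$$
\sigma(k):=\det S(k)=\det(I-\cT(k)\Gamma_k).
$$
This function is meromorphic near $\R$. On $\R\setminus\{0\}$ it satisfies $|\sigma|=1$ and $\sigma(k)\sigma(-k)=1$. So it is holomorphic near $\R$, and $\sigma(0)=\pm1$. Let $\log\sigma$ be the continuous branch on $[0,\infty)$ that equals $\tr\Log S(k)$ for large $k$. Then
$$
\Theta=\frac{\log\sigma(0)}{\pi i}
$$
is an integer.

Fix a cutoff. The {\it polar multiplicity} $\nu(k_0)$ is the least integer $n\geqslant0$ such that $(k-k_0)^n\det(I+\cT(k)Y(k))$ is holomorphic at $k_0$ for every trace class family $Y$ holomorphic at $k_0$. It is finite by (R). It equals zero at a regular point, and the rank of the residue at a simple pole. Put
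$$
\nu=\nu(0)+2\sum_{\Im k_0>0}\nu(k_0).
$$

\noindent{\bf (L) Levinson's formula.} $\Theta=\nu$.
\smallskip

\noindent{\bf (C) Causality.} {\it $(r(t)f,g)=0$ whenever $t<\operatorname{dist}(\supp f,\supp g)$.}

\begin{lemma}\label{Lnec}
The function $r_Q$ satisfies {\rm (R), (U), (C)} and the inequality $\Theta\geqslant\nu$.
\end{lemma}
$\square$\quad Condition (C) is the finite speed of propagation. Condition (R) follows from \eqref{aQ}, \eqref{free} and \eqref{Treal}. The identity $T(k)-T(-k)=-T(k)\Gamma_kT(-k)$ gives $S(k)S(-k)=I$. Since $S(k)-I$ is compact, this proves (U).

Consider the entire function $\delta(k)=\det_2(I+G(k)Q)$. For a trace class $Y'$ one has \cite[Chapter 9]{Si}
\begin{equation}\label{det2}
\delta(k)\,\det\big(I+(I+GQ)^{-1}Y'\big)={\det}_2(I+GQ+Y')\,e^{\tr Y'} .
\end{equation}
For $Y'=-GZYZGQ$, the left side is $\delta\det(I+\cT Y)$. Hence $\nu(k_0)$ does not exceed the order $n(k_0)$ of the zero of $\delta$ at $k_0$.

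For $Y'=-\Gamma_kQ$, formula \eqref{det2} reads $\delta(-k)=\delta(k)\sigma(k)e^{\tr\Gamma_kQ}$. For large $|k|$ with $\Im k\geqslant0$, the norm of $GQ$ is small, and we put $\log\delta=\tr(\Log(I+GQ)-GQ)$. Continue this branch along both real half-axes, where $\delta\neq0$. Then
$$
\log\delta(-k)-\log\delta(k)=\log\sigma(k)+\tr\Gamma_kQ .
$$
This holds for large $k$, because all the operators involved are close to $I$, and hence for all $k>0$. Apply the argument principle to $\delta$ in a half-annulus $\{\varepsilon<|k|<K,\ \Im k>0\}$ and let $\varepsilon\to0$. We get $\Theta=n(0)+2\sum_{\Im k_0>0}n(k_0)\geqslant\nu$. \quad$\blacksquare$

\section{Inverse problem}

\subsection{Main result}

\begin{theorem}\label{T1}
An admissible function $r$ is the response function of a potential $Q$ if and only if it satisfies {\rm (R), (U), (L)} and {\rm (C)}. The potential is unique and is given by
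\begin{equation}\label{formula}
\widehat Q(w)=\lim_{\kappa\to+\infty}a\big(i\kappa;\tfrac w2+i\tau\gamma,-\tfrac w2+i\tau\gamma\big),
\end{equation}
where $\gamma\perp w$ is a unit vector and $\tau=(\kappa^2+|w|^2/4)^{1/2}$.
\end{theorem}

The response function of the Dirac system is $d_V(t)=1_\cO e^{it(D+V)}1_\cO$, $t\in\R$. Negative times correspond to the conjugate system $iv_t-(D+V)v=0$. As in \cite{BM}, the two systems are used together.

\begin{theorem}\label{T2}
Let $d(t)$, $t\in\R$, be a bounded, strongly continuous family of operators in $L_2(\cO)$ such that
\begin{equation}\label{dadm}
d(0)=I,\qquad d(-t)=d(t)^*,\qquad (i\partial_t+D)\,d(t)f=0\ \text{ in }\cO\times\R
\end{equation}
for all $f\in L_2(\cO)$. Then
$$
r(t)=\frac12\int_{-t}^td(s)\,ds
$$
is admissible. One has $d=d_V$ for a Dirac potential $V$ if and only if $r$ satisfies {\rm (R), (U), (L)} and {\rm (C)}. Such a $V$ is unique.
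\end{theorem}

Both theorems are proved in Section \ref{ssSolve}.

\subsection{A portion of Function Theory}
Throughout this section, $r$ is admissible and satisfies (R), (U), (C) and $\Theta\geqslant\nu$. No potential is assumed to exist.

\subsubsection*{Near-forward amplitude}
Let $\gamma$ be a real unit vector. For $\eta\in\C^3$ with $\eta\cdot\gamma=0$ and for $|k|>|\eta|$, put
$$
z_\eta=k\,(1-\eta\cdot\eta/k^2)^{1/2},\qquad p_\eta=\eta+z_\eta\gamma .
$$
Then $p_\eta\cdot p_\eta=k^2$ and $p_\eta=k\gamma+\eta+O(1/|k|)$. Causality enters the proof only through the next lemma.

\begin{lemma}\label{Lcausal}
For every $\xi>0$ there are $K$ and $M$ such that
$$
|a(k;p_\eta,p_{\eta'})|\leqslant M
$$
for all $\gamma$, all $|\eta|,|\eta'|\leqslant\xi$, and all $k$ with $\Im k\geqslant0$, $|k|\geqslant K$. Moreover, for every $\rho'>\rho$,
\begin{equation}\label{type}
\limsup_{\kappa\to+\infty}|a(i\kappa;p_\eta,p_{\eta'})|\leqslant C(\rho')\,e^{\rho'(|\Im\eta|+|\Im\eta'|)} .
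\end{equation}
\end{lemma}
$\square$\quad Take $K>2\xi$ larger than the moduli of the poles. By (R), the function $F(k)=a(k;p_\eta,p_{\eta'})$ is holomorphic and of exponential type in $\{\Im k\geqslant 0,\ |k|\geqslant K\}$. On the boundary of this region it is bounded by a constant $M$ independent of $\gamma,\eta,\eta'$.

If $U,U'\subset\cO$ are at distance $l$, then (C) gives $\|1_U\tilde r(i\kappa)1_{U'}\|\leqslant Ce^{-(\kappa-c)l}$ for $\kappa>c+1$. We have
$$
F(i\kappa)=-\int (Ze_{-p_\eta})\;\tilde r(i\kappa)(Ze_{p_{\eta'}})\,dx ,
$$
where $|Ze_{-p_\eta}(x)|\leqslant C\kappa e^{\kappa\gamma\cdot x}$ and $|Ze_{p_{\eta'}}(y)|\leqslant C\kappa e^{-\kappa\gamma\cdot y}$. Divide $B\cap\cO$ into finitely many sets of diameter at most $\varepsilon$. Since $\gamma\cdot(x-y)\leqslant|x-y|$, we get $|F(i\kappa)|\leqslant C_\varepsilon\kappa^2e^{2\varepsilon\kappa}$.

The Phragm\'en--Lindel\"of theorem in the two quadrants shows that $e^{3i\varepsilon k}F(k)$ is bounded. Hence it is bounded by $M$. Letting $\varepsilon\to0$, we obtain $|F|\leqslant M$.

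For a bounded holomorphic $F$, the upper limit of $|F|$ at $i\infty$ does not exceed its upper limit as $k\to\pm\infty$ along $\R$. The latter is at most the right side of \eqref{type}, because $\cT(k)$ is bounded in $L_2(B)$. \quad$\blacksquare$

\subsubsection*{Faddeev's amplitude}
Fix $\gamma$. For $k,z\in\C$, let $\Gamma(k,z)$ be the operator in $L_2(B)$ with the kernel
\begin{equation}\label{Gamma}
\frac{i}{8\pi^2}\int_z^k\!ds\int_0^{2\pi}\!e^{ip\cdot(x-y)}\,d\phi,\qquad p=s\gamma+\sqrt{k^2-s^2}\;n(\phi),
\end{equation}
where $n(\phi)$ runs over the unit circle in $\gamma^\perp$. The inner integral is even in the square root. So $\Gamma(k,z)$ is an entire family of trace class operators, and
\begin{equation}\label{Gjump}
\Gamma(k,z)-\Gamma(-k,z)=\Gamma_k .
\end{equation}

Now fix $\xi>0$, and for $\Im k>0$ put $z=\sqrt{k^2-\xi^2}$ with $\Im z>0$. Extend $z$ to real $k$ by continuity. This map takes the closed upper half-plane onto itself. It identifies the points $\pm k$ of the segment $[-\xi,\xi]$, whose image is the slit $[0,i\xi]$, and it is injective elsewhere. For $|k|>\xi$, the kernel \eqref{Gamma} is an integral over a {\it cap} of the quadric $p\cdot p=k^2$:
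\begin{equation}\label{cap}
\frac{i}{8\pi^2}\int_{\eta\in\gamma^\perp,\ |\eta|<\xi}e^{ip_\eta\cdot(x-y)}\,\frac{d\eta}{z_\eta}.
\end{equation}
With $\Gamma=\Gamma(k,z)$, define
$$
\mu(k)=\det(I-\cT(k)\Gamma),\qquad \Phi=(I-\cT(k)\Gamma)^{-1}\cT(k),\qquad h(p,p')=\Phi[p,p'] .
$$

For $|k|>\xi$, let $X$ be the integral operator on the cap with the kernel $a(k;p_\eta,p_{\eta'})$ and the measure $i\,d\eta'/8\pi^2z_{\eta'}$. The operators $X$ and $\cT\Gamma$ are products of the same two factors in different orders. Therefore they have the same nonzero eigenvalues. If $X$ is small, then on the cap
\begin{equation}\label{series}
h=a+Xa+X^2a+\cdots .
\end{equation}
By Lemma \ref{Lcausal}, as $|k|\to\infty$ with $\Im k\geqslant0$,
\begin{equation}\label{large}
\|X\|=O(1/|k|),\qquad h=a+O(1/|k|)\ \text{ on the cap},
\end{equation}
uniformly in $\gamma$ and in bounded $\xi$.

\begin{lemma}\label{Lkey}
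One has $\Theta=\nu$. For every $m\geqslant3$ there are $\xi_m$ and $M_m$ with the following property. Let $\xi\geqslant\xi_m$, let $\gamma$ be arbitrary, and let $\eta,\eta'\in\gamma^\perp$ be real vectors of length $\xi$. Then $I-\cT(k)\Gamma$ is invertible at every regular point of $\cT$ with $\Im k\geqslant0$. The function $h(\eta+z\gamma,\eta'+z\gamma)$ is holomorphic for $\Im z>0$ and continuous for $\Im z\geqslant0$, and
\begin{equation}\label{hbound}
|h(\eta+z\gamma,\eta'+z\gamma)|\leqslant M_m\langle\eta-\eta'\rangle^{-m}.
\end{equation}
\end{lemma}
$\square$\quad {\bf 1.} {\it Real $z$.} Here $k$ is real and $|k|\geqslant\xi$. The cap is a part of the real sphere $|q|=|k|$, and $d\eta/|z_\eta|=dS/|k|$. For $p,p'$ on this sphere,
\begin{equation}\label{schur}
\int\langle p-q\rangle^{-3}dS(q)\leqslant C,\qquad
\int\frac{dS(q)}{\langle p-q\rangle^{m}\langle q-p'\rangle^{m}}\leqslant \frac{C}{\langle p-p'\rangle^{m}} .
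\end{equation}
So, if $\xi_m$ is large, \eqref{decay} gives $\|X\|\leqslant\frac14$ and $\|S(k)-I\|\leqslant\frac14$, and \eqref{series} gives \eqref{hbound} for real $z$.
\smallskip

{\bf 2.} {\it Gluing along the slit.} Let $0<k\leqslant\xi$. Let $P$ be the orthogonal projector in $L_2(B)$ onto the closed span of the plane waves $e^{ip\cdot x}v$ with $v\in\C^N$ and real $p$, $|p|=k$. This span also contains the plane waves with complex $p$, $p\cdot p=k^2$, because an entire function that vanishes on the real sphere vanishes on the whole quadric. Hence the operators $\Gamma_\pm=\Gamma(\pm k,z)$ satisfy $\Gamma_\pm=P\Gamma_\pm P$. Consequently $\mu$ and $h$ do not change if $\cT(\pm k)$ is replaced by $\cT_\pm=P\cT(\pm k)P$.

The equality $S(k)S(-k)=I$ means that $(I-\cT_+\Gamma_k)\cT_-=\cT_+$. With \eqref{Gjump}, this gives
$$
I-\cT_+\Gamma_+=(I-\cT_+\Gamma_k)(I-\cT_-\Gamma_-).
$$
It follows that
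\begin{equation}\label{glue}
\mu(k)=\sigma(k)\mu(-k),
\end{equation}
and that $h$ takes the same value at $k$ and $-k$ when $\mu(k)\ne0$.

For $k=\xi$ we have $z=0$, and the two caps are opposite hemispheres. Let $1_\pm$ be their indicators and $S=S(\xi)$. Then
$$
\mu(\xi)=\det(S1_++1_-),\qquad \mu(-\xi)=\det(1_++S^{-1}1_-).
$$
The first operator is $S$ times the second, and all three lie within $\frac14$ of $I$. Therefore the traces of their principal logarithms add up. Writing $\log\mu=\tr\Log(I-X)$, we have
\begin{equation}\label{logglue}
\log\mu(\xi)-\log\mu(-\xi)=\log\sigma(\xi).
\end{equation}

{\bf 3.} {\it Removing the jump and the poles.} Let $k_j$ be the poles of $\cT$ with $\Im k_j>0$. Put
$$
n=\Theta-2\sum_j\nu(k_j)\geqslant\nu(0),\qquad \Pi(k)=k^n\prod_j(k-k_j)^{\nu(k_j)} .
$$
The function $\sigma(k)\Pi(k)/\Pi(-k)$ is smooth and has no zeros on $\R$. It takes reciprocal values at $\pm k$, and at $k=0$ it equals $(-1)^{\Theta+n}=1$. So it equals $e^{\ell(k)}$ with a smooth odd $\ell$. Let $\ell_0\in C_0^\infty(\R)$ be odd and equal to $\ell$ on $[-\xi,\xi]$, and put
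$$
J(k)=\Pi(k)\exp\Big(-\frac1{2\pi i}\int_\R\frac{\ell_0(s)\,ds}{s-k}\Big),\qquad \Im k>0 .
$$
This function is continuous up to $\R$. By the Plemelj formula,
\begin{equation}\label{Jost}
J(-k)=\sigma(k)J(k),\qquad |k|\leqslant\xi .
\end{equation}

Set $E=J\mu$. Each entry of $\mu h$ is the difference of two determinants of the form $\det(I+\cT Y)$: one with $Y=-\Gamma$, and one with a rank one perturbation of $-\Gamma$. By the definition of the polar multiplicity, $E$ and $Eh$ are holomorphic for $\Im k>0$ and continuous for $\Im k\geqslant0$.

By step 2 and \eqref{Jost}, both functions take equal values at the points $\pm k$ of $[-\xi,\xi]$. (The zeros of $\mu$ in $(0,\xi)$ are isolated, so they cause no difficulty.) By Morera's theorem, $E$ and $Eh$ are holomorphic functions of $z$ in the whole half-plane $\Im z>0$, and they are continuous up to its boundary.
\smallskip

{\bf 4.} {\it Counting zeros.} Let $K$ be large. Let $\Lambda$ be the path in the $k$-plane that goes from $\xi$ to $K$ along $\R$, then along the upper semicircle to $-K$, and then along $\R$ to $-\xi$. Its image in the $z$-plane is a closed contour, and these contours exhaust the half-plane as $K\to\infty$.

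On $\Lambda$ we have $\|X\|\leqslant\frac14$, by step 1 and \eqref{large}. So $\tr\Log(I-X)$ is a continuous branch of $\log\mu$ there. By \eqref{logglue}, its increment along $\Lambda$ is $-\log\sigma(\xi)$.

To find the increment of $\log J$, close $\Lambda$ by the segment $[-\xi,\xi]$, passing above the origin. The argument principle and \eqref{Jost} show that the increment along $\Lambda$ is
$$
2\pi i\sum_j\nu(k_j)+\pi in+\log\sigma(\xi)-\log\sigma(0)=\log\sigma(\xi).
$$
The two increments cancel. Hence {\it $E$ has no zeros in the half-plane $\Im z\geqslant0$}.

In particular, $E\ne0$ at $k=0$. This forces $n=\nu(0)$, that is, $\Theta=\nu$. Further, $\mu\ne0$ at the regular points of $\cT$, and $h=(Eh)/E$ is holomorphic. By \eqref{large} and Lemma \ref{Lcausal}, $h$ is bounded at infinity. So \eqref{hbound} extends from the real axis by the maximum principle. \quad$\blacksquare$

\subsubsection*{Equation at a negative energy}
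Fix $k=i\kappa$. For $b\in\R^3$ with $\tau=|b|>\kappa$, take
$$
\gamma=b/\tau,\qquad z=i\tau,\qquad \xi=\sqrt{\tau^2-\kappa^2}.
$$
Denote the corresponding objects by $\Gamma^b$, $\Phi^b$. Formula \eqref{cap} is valid with $z_\eta=i\sqrt{\kappa^2+|\eta|^2}$, and the boundary of the cap is the circle of radius $\xi$
$$
C_b=\{p\in\C^3:\ p\cdot p=-\kappa^2,\ \Im p=b\}.
$$
Put $h_\kappa(p,p')=\Phi^b[p,p']$ for distinct $p,p'\in C_b$ and all $b$. For functions of such pairs, define
$$
\|g\|_*=\sup\,\langle p-p'\rangle^3|g(p,p')| .
$$
There are $\kappa_0$ and $M_*$ such that $\Phi^b$ exists for all $b$ and
\begin{equation}\label{star}
\|h_\kappa\|_*\leqslant M_*,\qquad\kappa\geqslant\kappa_0 .
\end{equation}
For $\xi\geqslant\xi_3$ this is Lemma \ref{Lkey}. For $\xi\leqslant\xi_3$ it follows from \eqref{large} and Lemma \ref{Lcausal}.

\begin{lemma}\label{Ldbar}
For $\kappa\geqslant\kappa_0$,
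\begin{equation}\label{inteq}
h_\kappa(p,p')=q(p-p')+\mathcal B_\kappa(h_\kappa,h_\kappa)(p,p').
\end{equation}
The matrix function $q$ on $\R^3\setminus\{0\}$ does not depend on $\kappa$, and $|q(w)|\leqslant M_m\langle w\rangle^{-m}$ for all $m\geqslant3$. The bilinear map $\mathcal B_\kappa$ does not depend on $r$, and
\begin{equation}\label{small}
\|\mathcal B_\kappa(g_1,g_2)\|_*\leqslant\epsilon(\kappa)\|g_1\|_*\|g_2\|_*,\qquad \lim_{\kappa\to\infty}\epsilon(\kappa)=0 .
\end{equation}
\end{lemma}
$\square$\quad {\bf 1.} We first differentiate $\Gamma^b$ in $b$. On the quadric $p\cdot p=-\kappa^2$, the expression $\det(n,v,v')/(n\cdot p)$ on tangent vectors $v,v'$ does not depend on the vector $n$. It defines a holomorphic $2$-form, which restricts to $d\eta/z_\eta$ on the cap. Its product with $e^{ip\cdot(x-y)}$ is a holomorphic form of top degree and is therefore closed. By Stokes' theorem, only the motion of the boundary $C_b$ contributes to the derivative of \eqref{cap}.

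Let $p=\eta+ib\in C_b$ move with velocity $\dot p=\dot\eta+i\dot b$. The tangent to $C_b$ is $(\gamma\times\eta)\,d\phi$. Since $\eta\cdot\dot\eta=b\cdot\dot b$, we have
$$
\frac{\det(\gamma,\dot p,\gamma\times\eta)}{\gamma\cdot p}=\frac{\dot p\cdot\eta}{i\tau}=\frac{\bar p\cdot\dot b}{\tau}.
$$
Thus the kernel of $\dot\Gamma^b$ is
\begin{equation}\label{dGamma}
\frac{i}{8\pi^2\tau}\int_{C_b}e^{ip\cdot(x-y)}\,(\bar p\cdot\dot b)\,d\phi,
\end{equation}
and $\dot\Phi^b=\Phi^b\,\dot\Gamma^b\,\Phi^b$.
\smallskip

{\bf 2.} Fix a real $w\ne0$ and an orthonormal basis $n_1,n_2$ of $w^\perp$. Put $v=n_1+in_2$ and $\beta=(\kappa^2+|w|^2/4)^{1/2}$. The pairs with $p-p'=w$ in the domain of $h_\kappa$ are exactly the pairs $(\zeta+w,\zeta)$, where
$$
\zeta=\zeta(s)=-\frac w2+\frac\beta2\Big(sv-\frac{\bar v}s\Big),\qquad s\in\C\setminus\{0\}.
$$
For $b=\Im\zeta(s)$ we have
\begin{equation}\label{conic}
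\tau=\frac\beta2\Big(|s|+\frac1{|s|}\Big),\qquad \xi\geqslant\frac\beta2\Big||s|-\frac1{|s|}\Big|,\qquad|\zeta'(s)|\leqslant\frac{\sqrt2\,\tau}{|s|}.
\end{equation}
The function $H(s)=h_\kappa(\zeta+w,\zeta)$ is smooth and bounded. The plane waves depend on $s$ holomorphically, and $\partial b/\partial\bar s=\frac i2\overline{\zeta'}$. So \eqref{dGamma} gives $\partial H/\partial\bar s=\{h_\kappa,h_\kappa\}$, where
$$
\{g_1,g_2\}(s)=-\frac1{16\pi^2\tau}\int_{C_b}g_1(\zeta+w,p)\,g_2(p,\zeta)\;\overline{p\cdot\zeta'}\;d\phi .
$$

Put $l_1=|p-\zeta-w|$ and $l_2=|p-\zeta|$. Since $\zeta\cdot\zeta'=w\cdot\zeta'=0$, we have $|p\cdot\zeta'|\leqslant|\zeta'|\min(l_1,l_2)$. Also $\max(l_1,l_2)\geqslant|w|/2$, and $\int_{C_b}\langle l_j\rangle^{-2}d\phi\leqslant C/(1+\xi)$. With \eqref{conic} this yields
$$
|\{g_1,g_2\}(s)|\leqslant C\|g_1\|_*\|g_2\|_*\langle w\rangle^{-3}F_\kappa(s),\qquad
F_\kappa(s)=\frac1{|s|+\kappa\,\big||s|^2-1\big|}.
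$$
Define
$$
\mathcal B_\kappa(g_1,g_2)(\zeta(s)+w,\zeta(s))=\frac1\pi\int_\C\frac{\{g_1,g_2\}(s')}{s-s'}\,dA(s').
$$
By dominated convergence, $F_\kappa\to0$ in $L_{3/2}(\C)\cap L_3(\C)$. H\"older's inequality gives \eqref{small}, and also shows that the last integral tends to zero as $s\to\infty$.

The difference $H-\mathcal B_\kappa(h_\kappa,h_\kappa)$ is bounded and holomorphic in $\C\setminus\{0\}$, so it is constant. This proves \eqref{inteq} with $q(w)=\lim_{s\to\infty}H(s)$.
\smallskip

{\bf 3.} Let $s\to+\infty$ along the real axis. We see that $q(w)$ is the limit, as $y\to+\infty$, of $h(\eta+z\gamma,\eta'+z\gamma)$ with
$$
\gamma=n_2,\qquad \eta=\tfrac w2+yn_1,\qquad\eta'=-\tfrac w2+yn_1,\qquad z=i\sqrt{\xi^2+\kappa^2},\quad \xi=|\eta| .
$$
So \eqref{hbound} gives the decay of $q$. A change of $\kappa$ changes only $z$, and by $O(1/\xi)$. Since $h$ is holomorphic and uniformly bounded for $\Im z>0$, the Cauchy estimate shows that the limit does not change. \quad$\blacksquare$

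\subsection{Solving IP}\label{ssSolve}

\subsubsection*{Determination of potential}
Keep the assumptions of the previous section. By \eqref{star}--\eqref{small}, we have $h_\kappa(p,p')-q(p-p')\to0$ uniformly as $\kappa\to\infty$. Together with \eqref{large}, this gives
\begin{equation}\label{qlimit}
q(w)=\lim_{\kappa\to+\infty}a(i\kappa;p_{w/2},p_{-w/2})
\end{equation}
for real $w\neq0$ and every unit vector $\gamma\perp w$. In particular, $q$ is measurable, and $q(w)^*=q(-w)$ by \eqref{sym}. Since $q$ decays rapidly, it is the Fourier transform of a smooth Hermitian matrix function $Q$.

Fix $\gamma$. The functions on the right in \eqref{qlimit} are holomorphic in $w$ on bounded subsets of the complexified plane $\gamma^\perp$, and they are locally bounded by Lemma \ref{Lcausal}. By Vitali's theorem and \eqref{type}, $q|_{\gamma^\perp}$ extends to an entire function with
$$
|q(w)|\leqslant C(\rho')e^{\rho'|\Im w|}\qquad\text{for every }\rho'>\rho .
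$$
Every straight line in $\R^3$ lies in some plane $\gamma^\perp$. Apply the Paley--Wiener theorem on the lines parallel to a unit vector $n$. It gives $\supp Q\subset\{|x\cdot n|\leqslant\rho\}$. Since $n$ is arbitrary, $\supp Q\subset\overline\Omega$. Thus \eqref{formula} defines a potential.

\subsubsection*{Characterization of data}
We now prove Theorem \ref{T1}.
\smallskip

\noindent{\bf Necessity.} By Lemma \ref{Lnec}, $r_Q$ satisfies (R), (U), (C) and $\Theta\geqslant\nu$. Lemma \ref{Lkey} then gives (L). Formula \eqref{formula}, and with it uniqueness, follows from \eqref{aQ} and \eqref{Timag}.
\smallskip

\noindent{\bf Sufficiency.} {\bf 1.} Let $r$ satisfy the four conditions, and let $Q$ be the potential constructed above. We mark the objects belonging to $r_Q$ by the superscript $Q$. The results of the previous section apply to them as well. By \eqref{qlimit} and \eqref{Timag}, $q^Q=\widehat Q=q$. Subtracting the two equations \eqref{inteq}, we get
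$$
\|h_\kappa-h^Q_\kappa\|_*\leqslant\epsilon(\kappa)\,(M_*+M_*^Q)\,\|h_\kappa-h^Q_\kappa\|_* .
$$
Hence $h_\kappa=h_\kappa^Q$ for all large $\kappa$.
\smallskip

{\bf 2.} Let $\xi\geqslant\max(\xi_3,\xi_3^Q)$, and let $\eta\ne\eta'$ be vectors of length $\xi$ in $\gamma^\perp$. By step 1,
$$
h(\eta+z\gamma,\eta'+z\gamma)=h^Q(\eta+z\gamma,\eta'+z\gamma)
$$
for $z=i\tau$ with large $\tau$. By Lemma \ref{Lkey}, this equality holds for all $z$ with $\Im z\geqslant0$, and in particular for $z=0$.

Let $k$ be large and real, and let $p\ne p'$ be real vectors of length $k$. Take $\xi=k$ and $\gamma$ orthogonal to both $p$ and $p'$. Then the series \eqref{series} for $a$ and for $a^Q$ have equal sums at $(p,p')$. Let $\delta_k$ be the maximum of $|a-a^Q|$ over pairs of real vectors of length $k$. Subtracting the two series and using \eqref{decay} and the first bound in \eqref{schur}, we obtain
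$$
\delta_k\leqslant\delta_k\sum_{j\geqslant1}(j+1)(C/k)^j .
$$
Hence $\delta_k=0$ for large $k$. With the projector $P$ from the proof of Lemma \ref{Lkey}, this means $P\cT(k)P=P\cT^Q(k)P$.
\smallskip

{\bf 3.} Let $f,g$ be smooth and compactly supported outside $\overline B$. Then $G(\pm k)f|_B$ lies in the range of $P$. Indeed, if $\varphi\in L_2(B)$ and $P\varphi=0$, then $G(\mp k)\varphi$ has zero far field, so it vanishes outside $B$ by Rellich's lemma. The same holds for $g$. Therefore
$$
(G\cT Gf,g)=(G\cT^QGf,g)
$$
for large real $k$, and by analytic continuation for large $\Im k$. By \eqref{back}, the kernels of $\tilde r(k)$ and $\tilde r^Q(k)$ agree when both variables lie outside $\overline B$. Being real analytic, they agree in $\cO\times\cO$. The uniqueness theorem for the Laplace transform gives $r=r_Q$. Theorem \ref{T1} is proved.
\smallskip

\noindent{\bf Remark.}\quad Let $W$ be a self-adjoint integral operator of small norm whose kernel is smooth and supported in $\overline\Omega\times\overline\Omega$. Then $W(I+G(k)W)^{-1}$ has no poles for $\Im k\geqslant0$, and its kernel is smooth uniformly in $k$. So the amplitude of $-\Delta+W$ decays faster than any power of real $k$ at real momenta. As in Lemma \ref{Lnec}, the response function satisfies (R), (U) and (L), with $\Theta=\nu=0$.

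If it also satisfies (C), then it equals some $r_Q$ by Theorem \ref{T1}, and $Q=0$ by \eqref{Treal}. Thus such a nonlocal interaction is either invisible from $\cO$, or it carries a signal between two exterior points with speed greater than one. A nonzero $W$ of rank one is visible, so (C) cannot be omitted.

\subsubsection*{Dirac system}
It remains to prove Theorem \ref{T2}.
\smallskip

{\bf 1.} The equation in \eqref{dadm} gives, in $\cO$,
\begin{equation}\label{dr}
r'(t)=\tfrac12\big(d(t)+d(-t)\big),\qquad iDr(t)=\tfrac12\big(d(t)-d(-t)\big).
\end{equation}
Hence $r''=-D^2r=\Delta r$, $r(0)=0$ and $r'(0)=I$. Since $r(t)$ is self-adjoint, $r$ is admissible. Formula \eqref{dr} also shows that $r$ determines $d$.

If $d=d_V$, then $r=r_Q$ with $Q$ from \eqref{square}. So the four conditions are necessary.
\smallskip

{\bf 2.} Conversely, let the four conditions hold. By Theorem \ref{T1}, $r=r_Q$ for a potential $Q$. We construct a local square root of $L=-\Delta+Q$.

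The right side of the second equality in \eqref{dr} is skew-adjoint. So $(r(t)Df,g)=(r(t)f,Dg)$ for $f,g\in C_0^\infty(\cO)$. The Laplace transform turns this into an identity for the resolvent of $L$, and hence for its spectral measure. Thus
\begin{equation}\label{comm}
(\varphi(L)Df,g)=(\varphi(L)f,Dg)
\end{equation}
for every Borel function $\varphi$ that is bounded on the spectrum of $L$.

Let $\mathcal M$ be the span of all such $\varphi(L)f$. It contains the waves \eqref{waves}, so it is dense in $L_2(\R^3)$. It lies in the domain of $L$ and is invariant under $e^{itL}$, so it is a core of $L$. Put
$$
A\,\varphi(L)f=\varphi(L)Df .
$$
By \eqref{comm} and the density of $\mathcal M$, this defines a symmetric operator on $\mathcal M$, and $A^2=L$ there. Hence $\|Av\|^2=(Lv,v)$. It follows that $L\geqslant0$ and that $A$ extends to a bounded map $H^1\to L_2$. The extension commutes with $(L+1)^{-1}$, so it preserves $\bigcap_mH^m$. On this space, $A^2=L$ and $AL=LA$.
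\smallskip

{\bf 3.} Let $v\in C_0^\infty(\R^3)$. Any point outside the convex hull of $\supp v$ lies in a ball $\{|x-x_0|<t_0+\varepsilon\}$ that is disjoint from $\supp v$ and whose center is far out in $\cO$. The operator $A$ takes the corresponding waves \eqref{waves} to waves of the same form, and these are supported in the closure of this ball. By symmetry, $Av$ is orthogonal to all the waves \eqref{waves}. By controllability, $Av=0$ in the ball.

So $\supp Av$ lies in the convex hull of $\supp v$. Using fine partitions of unity, we get $\supp Av\subset\supp v$. By Peetre's theorem \cite{P}, a linear map $C_0^\infty\to C^\infty$ that does not increase supports is locally a differential operator with smooth coefficients. Since $A$ is bounded from $H^1$ to $L_2$, it has the form
$$
A=-i\sum_j a_j(x)\,\partial_j+V(x).
$$
By the definition of $A$, we have $a_j=\alpha_j$ and $V=0$ in $\cO$.

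The second order terms of $AL=LA$ give $\partial_ia_j+\partial_ja_i=0$. Hence the $a_j$ are affine functions, and so $a_j=\alpha_j$ everywhere. The first order terms of $A^2=L$ now give $\alpha_jV+V\alpha_j=0$, and the symmetry of $A$ gives $V=V^*$. Thus $V$ is a Dirac potential with $(D+V)^2=L$.

The functions $d$ and $d_V$ produce the same $r$, so $d=d_V$ by \eqref{dr}. Finally, if also $d=d_{V'}$, then $(D+V')^2=L$ by Theorem \ref{T1}. The operator $D+V'$ commutes with the functions of $L$ and acts as $D$ on $C_0^\infty(\cO)$. So it coincides with $A$ on $\mathcal M$, and $V'=V$. Theorem \ref{T2} is proved.
\medskip

\noindent{\bf Key words:} three-dimensional wave and Dirac systems, response function, characterization of inverse data, causality, Levinson's formula.

\noindent{\bf MSC:} 35R30, 35P25, 35L05, 35Q41, 81U40.

\end{document}
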